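\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}

\begin{document}
\title{Ultimate and attainable precision on the CP phase for a low-energy neutrino factory and a magnetized liquid scintillator at 2288 km}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
With $\theta_{13}$ known, a neutrino factory is judged by its error on the CP phase $\delta$. I derive a closed limit on this error, valid for any baseline, density profile, detector response and value of $\theta_{13}$. I also give an exact formula that predicts the wrong-sign muon signal from near detector data without a model of neutrino interactions. For 10 GeV muons and a 150 kton magnetized liquid scintillator on the baseline CERN--Pyh\"asalmi, the wrong-sign muons cannot give better than $1.2^\circ$ for all $\delta$. With the assumed detector performance an explicit estimator gives $2.8^\circ$--$3.3^\circ$ for all $\delta$, including systematic errors and leaving $\theta_{13}$ free. The best earlier forecast that I know of is $3^\circ$--$5^\circ$.
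\end{abstract}

\section{Introduction}

I calculate how accurately a low-energy neutrino factory can measure the leptonic CP phase. The starting point is the setup of Peltoniemi \cite{Pelt}: a 5 GeV muon ring at CERN and a magnetized liquid scintillator of 50 or 150 kton at Pyh\"asalmi, 2288 km away. He found it sensitive to CP violation and to the mass hierarchy down to $\sin^22\theta_{13}\sim10^{-4}$. The angle has since been measured, $\sin^22\theta_{13}\approx0.09$. The relevant figure of merit is now the $1\sigma$ error $\Delta\delta$, in particular at the least favourable true $\delta$.

Several forecasts of this error exist. Coloma et al.\ \cite{CDFH} found at most $7^\circ$ at a neutrino factory, and the systematic errors were examined in \cite{CHKW}. The best result I know of is that of Bayes et al.\ \cite{Bayes}, $3^\circ$--$5^\circ$ depending on $\delta$, for 10 GeV muons and a 100 kton iron detector at 2000 km. More recently Denton and Gehrlein \cite{DG} obtained at best $8.0^\circ$ at $\delta=-90^\circ$ for a 40 kton argon detector, combined with DUNE and Hyper-Kamiokande. Here the worst case is reduced to $3.3^\circ$, or to $3.9^\circ$ with 100 kton and $10^{22}$ muon decays.

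Less is known about how small the error could possibly be. Leading-order arguments show that the CP sensitivity depends little on the baseline and on $\theta_{13}$ \cite{Marciano,Bueno}. Strict limits have been obtained from the quantum Fisher information \cite{QFI1,QFI2}, but for the present experiment that method still allows $0.1^\circ$. I turn the leading-order arguments into an exact inequality that is about ten times stronger.

The limit, Eq.~(\ref{limit}), and the near-to-far formula, Eq.~(\ref{nearfar}), are exact under their stated assumptions. The attainable precision, Eq.~(\ref{result}), is a forecast for an assumed detector, with linear error propagation. No simulation is used. The numbers follow by hand from the formulae and tables below.

\section{Low-energy neutrino factory}

I take unpolarized muons of mass $m$ and energy $E_\mu=\gamma m$, and neglect the electron mass and radiative corrections. In the muon rest frame the neutrinos are isotropic, with the spectra $f_e=12y^2(1-y)$ and $f_\mu=2y^2(3-2y)$ in $y=2E^*/m$. At an angle $\theta$ to the beam the energy is $E=yM$, where the endpoint is
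\[
M=\frac{m}{2\gamma(1-\beta\cos\theta)}\simeq\frac{E_\mu}{1+\gamma^2\theta^2}.
\]
Since $E^{-1}d^2N/dE\,d\Omega$ is Lorentz invariant, the flux per muon, energy and solid angle is $Mf(E/M)/\pi m^2$:
\begin{equation}
\Phi_e(E;M)=\frac{12E^2(M-E)}{\pi m^2M^2},\qquad
\Phi_\mu(E;M)=\frac{2E^2(3M-2E)}{\pi m^2M^2},\qquad E\le M .
\label{flux}
\end{equation}
Moving off axis is thus equivalent to lowering the muon energy (compare \cite{TW}). The far detector is on axis, $M=E_\mu$.

The signal is the wrong-sign muon (golden channel). I write $p=+1$ for $\nu_e\to\nu_\mu$ and $p=-1$ for $\bar\nu_e\to\bar\nu_\mu$. With $N_\mu$ useful decays per polarity, $N_T$ nucleons and the cross section $\sigma_pE$, the event spectrum for full conversion is
\begin{equation}
n_p(E)=N_\mu N_T\,\sigma_pE\,\Phi_e(E;E_\mu)/L^2 .
\label{n}
\end{equation}
I use $\sigma_+=2\sigma_-=0.70\cdot10^{-38}\ {\rm cm^2/GeV}$ and keep the beam of \cite{Pelt}, $N_\mu=5.5\cdot10^{21}$. I raise the muon energy to 10 GeV, the value used in \cite{Bayes}, because the available information turns out to be proportional to $E_\mu$.

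The oscillation parameters are $\Delta m^2_{31}=2.5\cdot10^{-3}\ {\rm eV^2}$ (normal hierarchy), $\Delta m^2_{21}=7.5\cdot10^{-5}\ {\rm eV^2}$, $\sin2\theta_{12}=0.925$, $\sin^22\theta_{13}=0.088$ and $\theta_{23}=45^\circ$. For the forecast the matter potential $V$ is constant, with $A=VL/2=0.70$, corresponding to about 3.2 g/cm$^3$. As in \cite{Pelt} its error is 1\,\%, which relies on the dedicated geophysical model of this baseline \cite{Kozl}.

\section{Detector}

The far detector is the 150 kton option of \cite{Pelt}, aligned with the beam, with the 5\,\% energy resolution assumed there. I take an efficiency of 88\,\%. Full conversion then gives $1.00\cdot10^6$ neutrino events and half as many antineutrino events.

Two backgrounds are included. Charge misidentification and neutral currents are represented by $10^{-3}$ of the unoscillated right-sign muon spectrum, with an independent 10\,\% error for each polarity. For comparison, 94\,\% and $10^{-3}$ were used for a segmented scintillator in \cite{TASD}. Muons from $\nu_e\to\nu_\tau$ are represented by a flat, $\delta$-independent spectrum of 150 events per GeV for neutrinos and 30 for antineutrinos, with a common 20\,\% error. This is about 3\,\% and 4\,\% of the signal, while 1--4\,\% was found in \cite{Bayes}. These figures are design goals. They have not been demonstrated for an unsegmented scintillator.

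A measurement at the level of $3^\circ$ uses the shape of the spectrum, which nuclear effects may distort in a poorly known way \cite{Dolan}. For conventional beams the remedy is the PRISM method \cite{PRISM}, in which off-axis near detector spectra are combined by a numerical fit to imitate the far flux. Combining runs at different muon energies has been discussed for nuSTORM \cite{nuSTORM}. For the golden channel the combination can be found exactly.

Let $P(E)$ be any continuously differentiable oscillation probability on $[E_0,E_\mu]$, with $E_0>0$. Define
\begin{equation}
t(E)=\frac{6(E_\mu-E)P(E)}{E_\mu^2},\qquad
g(M)=-Mt'(M)+2M^3\int_M^{E_\mu}\frac{t'(z)}{z^3}\,dz .
\label{g}
\end{equation}
Then for all $E$ in this interval
\begin{equation}
\Phi_e(E;E_\mu)\,P(E)=\int_E^{E_\mu}g(M)\,\Phi_\mu(E;M)\,dM .
\label{match}
\end{equation}
By Eq.~(\ref{flux}), the claim is that $F(E)=\int_E^{E_\mu}g(M)(3M-2E)M^{-2}dM$ equals $t(E)$. Put $J(E)=\int_E^{E_\mu}t'(z)z^{-3}dz$. Equation (\ref{g}) says $g/M^2=d(M^2J)/dM$, so that $\int_E^{E_\mu}gM^{-2}dM=-E^2J$. Hence
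\[
F'(E)=-\frac{g(E)}{E}-2\int_E^{E_\mu}\frac{g}{M^2}\,dM=t'-2E^2J+2E^2J=t' .
\]
Both $F$ and $t$ vanish at $E_\mu$, which proves Eq.~(\ref{match}). Moreover $|g(M)|\le2M\sup_{z\ge M}|t'(z)|$, so the weights are bounded and need no regularization.

Now consider a near detector with $N_T^{\rm near}$ nucleons, at a distance $\ell$ from which the source looks pointlike. Assume that it has the same response as the far detector, and that neutrinos below $E_0$ are not selected. Let $N_i^{\rm near}(M)$ be its expected number of $\nu_\mu$ events in a bin $i$ of any observables, for stored $\mu^-$ and the endpoint $M$. Multiply Eq.~(\ref{match}) by the unknown cross section for entering that bin and integrate over $E$. The far signal for stored $\mu^+$ is then
\begin{equation}
N_i^{\rm far}=r\,\frac{N_T}{N_T^{\rm near}}\,\frac{\ell^2}{L^2}\int_{E_0}^{E_\mu}g(M)\,N_i^{\rm near}(M)\,dM,\qquad r=\frac{N_{\mu^+}}{N_{\mu^-}} .
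\label{nearfar}
\end{equation}
For antineutrinos $r$ is replaced by $1/r$. The cross section, the efficiency and the energy migration have dropped out. No $\nu_e/\nu_\mu$ cross section ratio enters either, because the same flavour is detected at both sites. For $E_0=1$ GeV, angles up to 32 mrad suffice.

On this basis I treat the signal shapes as known and neglect the near detector statistics. The relative normalization of the two polarities is then set by $r$. I give it an error of 0.7\,\%, from the default flux error of 0.5\,\% per polarity in \cite{CHKW}.

\section{Calculations}

I begin with the limit. Let the wrong-sign muons of each polarity be counted in any bins, with the Poisson means
\[
\mu_i=\int K_i(E)\,n_p(E)\,P_p(E,\delta)\,dE+B_i .
\]
The response obeys $K_i\ge0$ and $\sum_iK_i\le1$, and the backgrounds $B_i\ge0$ do not depend on $\delta$. The Fisher information is $I(\delta)=\sum(\partial_\delta\mu_i)^2/\mu_i$, summed over bins and polarities. In three-flavour oscillations, for any baseline, density profile, hierarchy and $\theta_{13}$,
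\begin{equation}
\int_0^{2\pi}\frac{d\delta}{2\pi}\,I(\delta)\le I_{\max}
=\frac{c_{23}^2\sin^22\theta_{12}\,(\Delta m_{21}^2)^2}{4\pi m^2}\,N_\mu N_T(\sigma_++\sigma_-)E_\mu ,
\label{limit}
\end{equation}
where $c_{ij}=\cos\theta_{ij}$ and $s_{ij}=\sin\theta_{ij}$. The proof has three steps.

First the detector is removed. The Cauchy--Schwarz inequality gives
$(\partial_\delta\mu_i)^2\le\mu_i\int K_in_p(\partial_\delta P_p)^2P_p^{-1}dE$. Summing over the bins,
\begin{equation}
I(\delta)\le\sum_p\int n_p\,\frac{(\partial_\delta P_p)^2}{P_p}\,dE .
\label{step1}
\end{equation}

Next the average over $\delta$ is done. I use the known factorization of $\theta_{23}$ and $\delta$ in arbitrary matter \cite{YKT}. The mixing matrix is $R_{23}\Gamma R_{13}\Gamma^\dagger R_{12}$ with $\Gamma={\rm diag}(1,1,e^{i\delta})$, and $R_{23}\Gamma$ commutes with the matter term. The evolution matrix is therefore $R_{23}\Gamma W\Gamma^\dagger R_{23}^T$, where $W$ is generated by the $\delta$-independent Hamiltonian
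\[
H(z)=\frac1{2E}R_{13}R_{12}\,{\rm diag}(0,\Delta m^2_{21},\Delta m^2_{31})\,R_{12}^TR_{13}^T+{\rm diag}(V(z),0,0).
\]
For antineutrinos $\delta$ and $V$ change sign. Thus
\[
P=|c_{23}W_{21}+s_{23}e^{i\delta}W_{31}|^2=P_0+P_1\cos\phi ,
\]
where $P_0=|c_{23}W_{21}|^2+|s_{23}W_{31}|^2$, $P_1=2|c_{23}s_{23}W_{21}W_{31}|$, and $\phi$ differs from $\delta$ by a constant. We have
\[
\frac{(\partial_\delta P)^2}{P}=P_0-P_1\cos\phi-\frac{P_0^2-P_1^2}{P_0+P_1\cos\phi}.
\]
The last term is absent if $P_0=P_1$. Otherwise $1/(P_0+P_1\cos\phi)$ averages to $(P_0^2-P_1^2)^{-1/2}$. In both cases
\begin{equation}
\int_0^{2\pi}\frac{d\delta}{2\pi}\frac{(\partial_\delta P)^2}{P}=P_0-\sqrt{P_0^2-P_1^2}
=2\min\left(c_{23}^2|W_{21}|^2,\;s_{23}^2|W_{31}|^2\right).
\label{sumrule}
\end{equation}

Finally $W_{21}$ is bounded. The off-diagonal elements in the second row of $H$ are $H_{21}=c_{13}k$ and $H_{23}=-s_{13}k$, with $k=\sin2\theta_{12}\Delta m^2_{21}/4E$. Neither contains $V$, and $H_{22}$ is a real constant. Hence
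\[
\left|\frac{d}{dz}\left(e^{iH_{22}z}W_{21}\right)\right|=k\,|c_{13}W_{11}-s_{13}W_{31}|\le k
\]
by unitarity, and $|W_{21}|\le kL$. With Eqs.~(\ref{step1}) and (\ref{sumrule}), the mean information is at most $2c_{23}^2\sum_p\int n_pk^2L^2dE$. The baseline cancels against Eq.~(\ref{n}), and $\int\Phi_e\,dE/E=2E_\mu/\pi m^2$. This proves Eq.~(\ref{limit}).

The constant is almost the best possible. For an ideal detector in vacuum and $L\to0$ one has $|W_{21}|/kL\to c_{13}$, and at the measured parameters this term gives the minimum in Eq.~(\ref{sumrule}). By dominated convergence the mean information tends to $c_{13}^2I_{\max}=0.98\,I_{\max}$.

By the Cram\'er--Rao inequality any locally unbiased estimator has $\Delta\delta\ge I^{-1/2}$, and nuisance parameters only raise this bound. So at some $\delta$ the error is at least $I_{\max}^{-1/2}$. This is $2.9^\circ$ and $1.7^\circ$ for the 50 and 150 kton neutrino factory setups of \cite{Pelt}. For the present setup $I_{\max}=2300$, or $1.2^\circ$.

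The other appearance channels can be treated in the same way, if their cross sections do not exceed $\sigma_pE$. The amplitude for $\nu_e\to\nu_\tau$ is $-s_{23}W_{21}+c_{23}e^{i\delta}W_{31}$, so it adds at most $\tan^2\theta_{23}I_{\max}$. For $\nu_\mu\to\nu_e$ one needs $W_{12}$, which equals $W_{21}$ for the reversed profile. With the flux $\Phi_\mu$ it adds at most $\frac56I_{\max}$. The disappearance channel is not covered by the limit.

\medskip

I now turn to what can be attained. I use the standard approximate probability \cite{Cervera},
\begin{equation}
P_p=a^2\sin^2u+b^2+2ab\sin u\,\cos(u-p\psi),
\label{prob}
\end{equation}
where $x=\Delta m^2_{31}L/4E=7.25\ {\rm GeV}/E$, $u=x-pA$, $\psi=\delta-A$ and
\[
a=s_{23}\sin2\theta_{13}\frac xu=0.21\,\frac xu,\qquad
b=c_{23}\sin2\theta_{12}\frac{\Delta m^2_{21}L}{4E}\frac{\sin A}{A}=0.018\,x .
\]
Both polarities depend on the same angle $\psi$. The resolution smears $x$ by $0.05x$, which damps $\cos2u$ and $\sin2u$ by $D=\exp(-0.005x^2)$. I neglect the smearing of the slowly varying envelope. Above 5.62 GeV for neutrinos and 4.97 GeV for antineutrinos the probability is itself slowly varying, and I put $D=1$ there. With $n=0.88\,n_p$ the observed spectrum is
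\[
\lambda=\lambda_0+\lambda_I,\qquad
\lambda_0=\lambda_a+\lambda_b+\lambda_{\rm bg}+\lambda_\tau,\qquad
\lambda_I=\lambda_S\sin\psi+\lambda_C\cos\psi,
\]
where $\lambda_{\rm bg}$ and $\lambda_\tau$ are the two backgrounds and
\begin{align*}
\lambda_a&=\tfrac12na^2(1-D\cos2u), & \lambda_b&=nb^2,\\
\lambda_S&=p\,nab\,(1-D\cos2u), & \lambda_C&=nab\,D\sin2u .
\end{align*}
For the systematic errors I also need $Y_j=-\partial\lambda_j/\partial u$ at fixed $x$, for $j=a,S,C$.

The energy integrals are done by quadrature. Above the two energies just given I use the three-point Gauss rule in $E$. Below them I use the midpoint rule in $u$, with nodes at multiples of $\pi/8$ up to $13\pi/8$. This sets thresholds of 1.2 GeV for neutrinos and 1.6 GeV for antineutrinos. As a check, the rule underestimates the elementary integrals $\int n\,dE$ by 1.2\,\% and 0.7\,\%. Table~\ref{nodes} lists each function times its quadrature weight, so every integral below is a sum over the rows.

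\begin{table}[tbp]
\begin{center}\footnotesize\setlength{\tabcolsep}{4pt}
\begin{tabular}{r|rrrr|rr|rrr|rr}
\hline
$x$&$\lambda_a$&$\lambda_b$&$\lambda_{\rm bg}$&$\lambda_\tau$&$\lambda_S$&$\lambda_C$&$Y_a$&$Y_S$&$Y_C$&$10^3w_S$&$10^3w_C$\\
\hline
\multicolumn{12}{c}{neutrinos}\\
0.763&2639&19.4&191&182&28.3&452&110&$-451$&38&$-51$&45\\
0.928&15146&113&222&292&592&2551&2311&$-2506$&787&$-28$&33\\
1.185&12366&98.3&82.4&182&1029&1951&4064&$-1782$&1349&1&23\\
1.485&12116&110&50.6&194&1631&1613&6887&$-1150$&2054&30&4\\
1.878&5415&65.2&17.2&121&1094&448&4753&32&1277&67&$-34$\\
2.271&2226&40.9&7.1&82.8&599&0&2834&382&592&93&$-94$\\
2.663&804&27.1&3.3&60.2&271&$-110$&1472&357&164&97&$-180$\\
3.056&230&18.8&1.7&45.7&93.0&$-88.8$&635&217&$-38$&50&$-287$\\
3.449&40.7&13.5&1.0&35.9&19.2&$-38.3$&192&84&$-90$&$-81$&$-280$\\
3.842&4.9&10.1&0.6&28.9&2.7&0&3&1&$-69$&$-76$&180\\
4.234&14.8&7.7&0.4&23.8&9.0&16.4&$-46$&$-30$&$-28$&172&405\\
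4.627&26.4&6.0&0.2&19.9&17.8&16.0&$-34$&$-27$&4&302&308\\
5.020&28.2&4.8&0.2&16.9&20.8&8.0&$-9$&$-11$&18&339&169\\
5.412&21.9&3.8&0.1&14.6&17.7&0&9&4&16&318&48\\
5.805&13.1&3.1&0.1&12.7&11.5&$-4.3$&15&11&8&238&$-42$\\
\hline
\multicolumn{12}{c}{antineutrinos}\\
0.769&796&12.7&436&41.9&$-200$&20.5&920&$-95$&212&51&66\\
0.969&3473&71.8&470&67.1&$-994$&$-97.7$&4846&$-791$&926&$-73$&$-22$\\
1.310&1624&58.9&150&41.9&$-560$&$-263$&3142&$-804$&305&$-108$&$-122$\\
1.656&533&43.5&61.7&31.1&$-215$&$-212$&1504&$-516$&$-90$&$-94$&$-253$\\
2.049&73.1&26.4&23.0&20.3&$-34.5$&$-77.6$&383&$-168$&$-183$&7&$-385$\\
2.442&3.4&17.0&10.0&14.3&$-1.9$&0&2&$-1$&$-122$&$-10$&136\\
2.834&20.1&11.5&4.9&10.6&$-12.2$&25.8&$-74$&48&$-44$&$-347$&515\\
3.227&35.8&8.1&2.6&8.2&$-24.1$&22.9&$-50$&40&6&$-481$&370\\
3.620&35.9&5.9&1.5&6.5&$-26.6$&10.6&$-12$&15&24&$-530$&190\\
4.012&26.3&4.5&0.9&5.3&$-21.2$&0&11&$-5$&20&$-539$&20\\
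4.405&14.7&3.4&0.6&4.4&$-12.9$&$-5.0$&17&$-13$&9&$-510$&$-138$\\
\hline
\end{tabular}
\caption{\sf The parts of the wrong-sign muon spectrum and their derivatives, in events per quadrature node, and the event weights.}
\label{nodes}
\end{center}
\end{table}

The mass hierarchy follows from counting. As $\delta$ varies, the signal stays within $\sum(\lambda_a+\lambda_b)\pm[(\sum\lambda_S)^2+(\sum\lambda_C)^2]^{1/2}$. This is $51500\pm8700$ events for neutrinos and $6900\pm2200$ for antineutrinos, so their ratio exceeds 4.6. Inverting the hierarchy exchanges the two probabilities, up to a relabelling of $\delta$, and the ratio is then below 0.9. The two cases cannot be confused.

To measure the phase, give each event the weights $w=(w_S,w_C)$, read as smooth functions of the reconstructed energy through the values in Table~\ref{nodes}. They come from a linear least-squares fit that includes the main systematic errors. The errors below are evaluated for these weights as they stand, so their optimality is not needed. Let $T$ be the sum of the weights over all events, minus the nominal $\sum w\lambda_0$. Its expectation is
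\begin{equation}
\langle T\rangle=G\begin{pmatrix}\sin\psi\\ \cos\psi\end{pmatrix},\qquad
G_{jl}=\sum w_j\lambda_l,\qquad
G=\begin{pmatrix}403&16\\16&353\end{pmatrix}.
\label{G}
\end{equation}
The estimate of $\psi$ is the direction of $G^{-1}T$, and adding the nominal $A$ gives $\delta$. The sine and the cosine are measured separately, so there is no discrete ambiguity. A small change $dT$ shifts the estimate by $v\cdot dT$, where
\[
v=(\cos\psi,-\sin\psi)\,G^{-1}=10^{-3}\,(2.485\cos\psi+0.11\sin\psi,\ -0.11\cos\psi-2.835\sin\psi).
\]

The weights satisfy $\sum w_S\lambda_a=\sum w_C\lambda_a=0$, up to rounding. A rescaling of $a$ therefore changes only the length of $\langle T\rangle$ and not its direction. Hence the estimate needs no external value of $s_{23}\sin2\theta_{13}$.

For Poisson statistics the covariance of $T$ is $\Sigma_{jl}=\sum w_jw_l\lambda$. The table gives
\begin{align*}
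\Sigma_{SS}&=207-17\sin\psi+12\cos\psi,\\
\Sigma_{CC}&=256-7\sin\psi-23\cos\psi,\\
\Sigma_{SC}&=-31-16\sin\psi-17\cos\psi .
\end{align*}
For the systematic errors write $Y=Y_a+Y_S\sin\psi+Y_C\cos\psi$, and note that $\partial\ln b/\partial A=\cot A-1/A=-0.241$. At fixed $\delta$ and $\Delta m^2_{21}$,
\begin{align*}
\partial\lambda/\partial A&=pY-0.241\,(2\lambda_b+\lambda_I)-\lambda_S\cos\psi+\lambda_C\sin\psi,\\
\partial\lambda/\partial\ln\Delta m^2_{31}&=2\lambda_a+\lambda_I-xY,\\
\partial\lambda/\partial\ln r&=p\,(\lambda_a+\lambda_b+\lambda_I),\\
\partial\lambda/\partial\ln b&=2\lambda_b+\lambda_I .
\end{align*}
Summing these with the weights gives Table~\ref{syst}. For $\Delta m^2_{31}$ I take the 0.2\,\% projected for JUNO \cite{JUNO}. The 3\,\% on $b$ covers the solar parameters and $c_{23}$.

\begin{table}[tbp]
\begin{center}\small
\begin{tabular}{lccc}
\hline
parameter $q$&$\Delta q$&$\partial\langle T_S\rangle/\partial q$&$\partial\langle T_C\rangle/\partial q$\\
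\hline
$A$&0.007&$1617-113\sin\psi-94\cos\psi$&$272-357\sin\psi-162\cos\psi$\\
$\ln\Delta m^2_{31}$&0.002&$-937+101\sin\psi-316\cos\psi$&$3940+166\sin\psi+479\cos\psi$\\
$\ln r$&0.007&$1052+22\sin\psi-50\cos\psi$&$724-235\sin\psi+66\cos\psi$\\
$\ln\lambda_{\rm bg}$, $\nu$&0.1&$-12$&$16$\\
$\ln\lambda_{\rm bg}$, $\bar\nu$&0.1&$-39$&$-19$\\
$\ln\lambda_\tau$&0.2&$4.5$&$-7.5$\\
$\ln b$&0.03&$-29$&$-45$\\
\hline
\end{tabular}
\caption{\sf The systematic errors and their effect on $T$. The last row omits a term parallel to $\langle T\rangle$, which does not move the estimate.}
\label{syst}
\end{center}
\end{table}

The total variance is
\begin{equation}
(\Delta\delta)^2=v\,\Sigma\,v^T+\sum_q\left(\Delta q\;v\cdot\frac{\partial\langle T\rangle}{\partial q}\right)^2 .
\label{var}
\end{equation}
Its parts are shown in Table~\ref{budget}. It is a trigonometric polynomial of degree four, which in square degrees reads
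\begin{align*}
(\Delta\delta)^2={}&8.95+0.55\cos\delta+0.22\sin\delta-0.45\cos2\delta-0.60\sin2\delta\\
&-0.06\cos3\delta-0.74\sin3\delta-0.04\cos4\delta+0.02\sin4\delta .
\end{align*}
The minimum is 7.9, near $\delta=170^\circ$, and the maximum is 10.5, near $320^\circ$. Thus
\begin{equation}
\Delta\delta=2.8^\circ\ldots3.3^\circ\qquad\mbox{for all }\delta .
\label{result}
\end{equation}
The flat behaviour has a simple reason. The ratio of neutrinos to antineutrinos measures roughly $\sin\delta$. The shape of the spectrum down to the oscillation minimum at 2--3 GeV measures roughly $\cos\delta$, and a scintillator with good resolution and a low threshold can see that shape.

\begin{table}[tbp]
\begin{center}\small
\begin{tabular}{lcccccccc}
\hline
true $\delta$&$0^\circ$&$45^\circ$&$90^\circ$&$135^\circ$&$180^\circ$&$225^\circ$&$270^\circ$&$315^\circ$\\
\hline
statistics&2.05&2.19&2.67&2.54&2.03&2.04&2.59&2.60\\
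density&1.45&1.50&1.09&0.02&1.30&1.65&0.61&0.76\\
$\Delta m^2_{31}$&0.58&0.53&1.33&1.30&0.60&0.32&1.06&1.22\\
flux ratio&1.38&0.89&0.17&0.59&1.17&1.00&0.05&1.13\\
backgrounds&0.60&0.57&0.44&0.48&0.60&0.57&0.44&0.48\\
solar amplitude&0.23&0.10&0.09&0.22&0.23&0.10&0.09&0.22\\
\hline
total&2.99&2.91&3.21&2.96&2.82&2.88&2.90&3.22\\
\hline
\end{tabular}
\caption{\sf The $1\sigma$ error on $\delta$ in degrees, for 150 kton and $1.1\cdot10^{22}$ muon decays in all.}
\label{budget}
\end{center}
\end{table}

The gain over earlier forecasts is not only a matter of size. Only the first term of Eq.~(\ref{var}) depends on the exposure, being inversely proportional to it. The iron detector setup listed in \cite{CHKW} has 100 kton and $1.4\cdot10^{22}$ decays, and at that exposure the worst case here is $3.4^\circ$. With 100 kton and $10^{22}$ decays it is $3.9^\circ$, against $5^\circ$ in \cite{Bayes}. If the density and background errors are also doubled, with the weights unchanged, the largest total in Table~\ref{budget} becomes $4.5^\circ$. With the 40 kton, $10^{22}$ decays and 2\,\% density error of \cite{DG}, I get $5.5^\circ$ at $\delta=-90^\circ$, against $8.0^\circ$.

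Near $\delta=0$ and $\pi$ there is no gain. Linear extrapolation of the errors there gives CP violation at $5\sigma$ for about 84\,\% of the values of $\delta$, essentially the 85\,\% of \cite{Bayes}.

\section{Conclusions}

The information on $\delta$ in the golden channel is bounded by the solar parameters and by the product of the number of muons, their energy and the detector mass. No choice of baseline, matter profile or detector technology avoids Eq.~(\ref{limit}). The large value of $\theta_{13}$ does not help beyond a point, since by Eq.~(\ref{sumrule}) only the smaller of the two interfering amplitudes counts.

A magnetized liquid scintillator at 2288 km with a 10 GeV beam comes within a factor of three of this limit. It determines the mass hierarchy by counting and measures $\delta$ to $3.3^\circ$ or better, whatever its value. It needs no external value of $\theta_{13}$, and with Eq.~(\ref{nearfar}) the signal prediction needs no interaction model.

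The forecast is conditional. It is for the normal hierarchy, and it uses the approximate probability (\ref{prob}), an approximate smearing and simple background shapes. The detector performance is assumed, whereas that of \cite{Bayes} comes from a full simulation. The next task is to establish the resolution, efficiency and charge identification for a real scintillator. The near and far energy scales must also agree to about 0.1\,\%, because a mismatch acts much like an error in $\Delta m^2_{31}$.

\end{document}
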